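\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Simple differential algebraic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the simple differential algebraic Lie algebras over a universal differential field of characteristic zero with finitely many commuting derivations. We assume neither that the algebra is linear nor that its coefficients are constant. Such an algebra is a Chevalley algebra over a field of constants, or it consists of all, the divergence zero, the Hamiltonian or the contact vector fields with coefficients in such a field. The same list gives the infinite simple Lie rings definable in $\mathrm{DCF}_{0,m}$. We also determine the isomorphisms between these algebras and classify the non-abelian almost simple algebras.
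\end{abstract}

\maketitle

\section{Introduction}

A differential algebraic Lie algebra is a Lie algebra whose elements are the solutions of a system of linear differential equations and whose bracket is a bidifferential operator. Current algebras and algebras of vector fields are the basic examples. The subject goes back to Ritt's papers on formal differential groups \cite{R1,R2}, which treat one and two unknowns. Already in one unknown there is a non-abelian example, with bracket $[u,v]=uv'-u'v$. Cassidy \cite{C2} developed the theory over a universal differential field and classified the structures on the plane. Ritt's example has no faithful matrix representation, so the classification of simple algebras is not a consequence of the classification of simple groups.

Let $\UU$ be a universal differential field of characteristic zero with $m$ commuting derivations. Cassidy \cite{C3} proved that a simple differential algebraic group is a Chevalley group over the field of constants of some derivations, and obtained the corresponding result for \emph{linear} differential algebraic Lie algebras. For the non-linear ones, Weisfeiler \cite{W} and Nichols and Weisfeiler \cite{NW} studied the associated linearly compact Lie algebras and showed that they are built from finite dimensional simple Lie algebras and algebras of Cartan type. Bakalov, D'Andrea and Kac \cite{BDK}, following the case $m=1$ in \cite{DK}, classified the finite simple Lie pseudoalgebras. As they explain, this completes the results of \cite{NW} in the case of \emph{constant coefficients}. The aim of this paper is to complete the classification for arbitrary coefficients, which to our knowledge has not been done. We show that in suitable coordinates every simple algebra is one of
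\[
\fg(F),\qquad W_n(F),\qquad S_n(F),\qquad H_n(F),\qquad K_n(F),
\]
where $F$ is the field of constants of some of the coordinate derivations. The algebras in the last four series turn out to be completely rigid: the only isomorphisms between them are identity maps. We also treat almost simple algebras, the analogues of the factors in the Jordan--H\"older theorem of Cassidy and Singer \cite{CS}. By Freitag \cite{Fr} and Minchenko \cite{M}, non-commutative almost simple groups have finite centre. For Lie algebras there is exactly one further family, formed by central quotients of Poisson algebras.

Like \cite{NW} and \cite{BDK}, we pass to a linearly compact Lie algebra and use the theory of Cartan and Guillemin \cite{G1,G2}. The first step, Proposition \ref{coind}, is a version of theorems of Guillemin and Blattner \cite{G1,Bl} and is in substance in \cite{NW}. We prove it in the form we need. With variable coefficients the derivations act only semilinearly on the simple quotient, so they define a flat connection on it. We show that this connection is transitive, as is the action in \cite{BDK}, and then bring it to a normal form in the manner of Gelfand--Kazhdan formal geometry. Unlike the list of \cite{BDK}, the resulting normal forms contain no parameters. The moduli lie in the choice of coordinates.

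The paper is arranged as follows. In Section \ref{s2} we give the definitions, introduce the standard algebras and recall what we need about linearly compact Lie algebras. In Section \ref{s3} we compare several notions of simplicity, and then show that a simple algebra is the algebra of horizontal elements in a simple linearly compact Lie algebra $\fs$. In Section \ref{s4} we determine the connection on $\fs$. In Section \ref{s5} we study the standard algebras and their isomorphisms, and we arrive at the main results, Theorems \ref{main} and \ref{almost}.

\section{}\label{s2}

Throughout, $\UU$ is a saturated differentially closed field of characteristic zero with commuting derivations $\Delta=\{\partial_1,\dots,\partial_m\}$. Put $\Theta=\bigoplus_i\UU\partial_i$, and let $D=\UU[\partial_1,\dots,\partial_m]$ be the Noetherian ring of linear differential operators. A $\UU$-subspace of $\Theta$ is \emph{involutive} if it is closed under brackets.

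A \emph{coordinate system} is a tuple $x_1,\dots,x_m\in\UU$ with $\det(\partial_ix_j)\neq0$. It determines the basis $\delta_i=\partial/\partial x_i$ of $\Theta$. The $\delta_i$ commute, since their brackets lie in $\Theta$ and kill every $x_j$. Given a coordinate system and integers $0\le n\le k\le m$, put
\[
F=\{u\in\UU:\delta_{n+1}u=\dots=\delta_ku=0\},\qquad W_n(F)=F\delta_1\oplus\dots\oplus F\delta_n .
\]
Then $F$ is an algebraically closed field containing $x_1,\dots,x_n$, and $W_n(F)$ acts faithfully on it by derivations. A \emph{form over $F$} is an exterior form in $dx_1,\dots,dx_n$ with coefficients in $F$, where $du=\sum_{i\le n}\delta_i(u)\,dx_i$. We write $X\omega$ for the Lie derivative. The standard volume, symplectic and contact forms are
\begin{align*}
\omega_S&=dx_1\wedge\dots\wedge dx_n &&(n\ge3),\\
\omega_H&=\textstyle\sum_{i=1}^l dx_i\wedge dx_{l+i} &&(n=2l\ge2),\\
\omega_K&=dx_n+\textstyle\sum_{i=1}^l x_i\,dx_{l+i} &&(n=2l+1\ge3).
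\end{align*}

\begin{dfn}
The \emph{standard algebras} attached to these data are the following. For $n=0$ they are the \emph{Chevalley algebras} $\fg(F)=\fg\otimes_{\mathbb Q}F$, where $\fg$ is a split simple Lie algebra over $\mathbb Q$. For $n\geq1$ they are the algebras of \emph{Cartan type}, namely $W_n(F)$ and its subalgebras
\begin{gather*}
S_n(F)=\{X:X\omega_S=0\},\qquad H_n(F)=\{X:X\omega_H=0\},\\
K_n(F)=\{X:X\omega_K\wedge\omega_K=0\}.
\end{gather*}
\end{dfn}

\begin{lmma}\label{coord}
\begin{enumerate}
\item[(a)] Let $E_0\subseteq E$ be involutive, with $k=\dim E$ and $n=\dim E/E_0$. There is a coordinate system in which $E$ is spanned by $\delta_1,\dots,\delta_k$ and $E_0$ by $\delta_{n+1},\dots,\delta_k$.
\item[(b)] Let $V$ be a finite dimensional $\UU$-space with commuting additive operators $\nabla_1,\dots,\nabla_k$ such that $\nabla_i(uv)=\delta_i(u)v+u\nabla_iv$. Then $V$ has a basis killed by all $\nabla_i$.
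\item[(c)] A volume, symplectic or contact form over $F$ becomes the standard one when $x_1,\dots,x_n$ are replaced by suitable elements of $F$. This changes neither $F$ nor $W_n(F)$.
\end{enumerate}
\end{lmma}

\begin{proof}
For any commuting basis $\delta_1,\dots,\delta_m$ of $\Theta$, the map $u\mapsto\sum_\alpha\delta^\alpha(u)s^\alpha/\alpha!$ embeds $\UU$ in the differential domain $\UU[[s_1,\dots,s_m]]$, on which $\delta_i$ acts as $\partial/\partial s_i$. Since $\UU$ is differentially closed, a finite system of differential equations and inequations over $\UU$ which is solvable in this domain is solvable in $\UU$.

The formal Frobenius theorem now gives (b). It also shows that an involutive subspace of dimension $e$ kills $m-e$ elements of $\UU$ with independent differentials. Choose such elements for $E$, extend them to such a family for $E_0$, and extend again to such a family for the zero subspace. This proves (a).

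In (c), the Taylor series of elements of $F$ do not involve $s_{n+1},\dots,s_k$. The formal Darboux theorem in $s_1,\dots,s_n$, with parameters $s_{k+1},\dots,s_m$, therefore gives $z_1,\dots,z_n\in F$ in which the form is standard. Non-degeneracy gives $\det(\delta_iz_j)_{i,j\le n}\ne0$. In the coordinate system $z_1,\dots,z_n,x_{n+1},\dots,x_m$ the derivations $\delta_{n+1},\dots,\delta_k$ are unchanged, and $\delta_1,\dots,\delta_n$ are changed by a matrix in $GL_n(F)$.
\end{proof}

\subsection{}
A \emph{closed subgroup} $L\subseteq\UU^N$ is the solution set of a system of homogeneous linear differential equations. By \cite{C1} these are all the Kolchin closed subgroups. Let $M(L)$ be the left $D$-module of functions $L\to\UU$ given by linear differential operators. A \emph{morphism} from $L$ to another closed subgroup is a map with coordinates in $M(L)$. The following duality is well known.

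\begin{lmma}\label{dual}
The functors $L\mapsto M(L)$ and $M\mapsto\Hom_D(M,\UU)$ are inverse exact anti-equivalences between closed subgroups and finitely generated $D$-modules.
\end{lmma}

\begin{proof}
We must show that maps to $\UU$ separate the points of $M$ and extend from submodules. The symmetric algebra of $M$ over $\UU$ is a differential domain containing $\UU$. In it the finitely many relations of $M$ have a solution on which a given nonzero $a\in M$ does not vanish. So there is such a solution in $\UU$. To extend $\phi\in\Hom_D(M',\UU)$ from $M'\subseteq M$, argue in the same way with the quotient of the symmetric algebra by the elements $a-\phi(a)$, $a\in M'$. This quotient is again a polynomial ring.
\end{proof}

In particular images of morphisms are closed, quotients exist, bijective morphisms are isomorphisms, and closed subgroups satisfy the descending chain condition.

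\begin{dfn}
A \emph{differential algebraic Lie algebra}, or \emph{$\Delta$-Lie algebra}, is a closed subgroup $L$ with a Lie bracket whose coordinates have the form $\sum_i a_i(X)b_i(Y)$ with $a_i,b_i\in M(L)$. It is \emph{simple} if it is non-abelian and its only closed ideals are $0$ and $L$.
\end{dfn}

Let $L$ be a $\Delta$-Lie algebra and $M=M(L)$. The space $\LL=\Hom_\UU(M,\UU)$ is linearly compact, $\UU$ being discrete. It contains $L$, and $\UU L$ is dense in it. For each $c\in M$ we can write $c([X,Y])=\sum a_i(X)b_i(Y)$. Hence the bracket extends uniquely to a continuous $\UU$-bilinear Lie bracket on $\LL$. We call $\LL$ the \emph{jet algebra} of $L$. For $\xi\in\Theta$ put
\begin{equation}\label{nabla}
(\nabla_\xi f)(a)=\xi(f(a))-f(\xi a),\qquad f\in\LL,\ a\in M.
\end{equation}
This operator is continuous, and $\nabla_\xi(uX)=\xi(u)X$ for $u\in\UU$ and $X\in L$. By density, $\nabla_\xi$ is a derivation of the bracket, and $\xi\mapsto\nabla_\xi$ is $\UU$-linear and preserves brackets. The common kernel of the $\nabla_\xi$ is $L$. By Lemma \ref{dual}, the map $I\mapsto\overline{\UU I}$ is a bijection from closed ideals of $L$ to $\nabla$-stable closed ideals of $\LL$. We write $\nabla_i$ for $\nabla_{\delta_i}$.

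\subsection{}
Let $O=\UU[[y_1,\dots,y_n]]$, with maximal ideal $\fm$, and let $\widehat W_n=\bigoplus_i O\,\partial/\partial y_i$. The standard forms, written in the variables $y_i$, define subalgebras $\widehat S_n$, $\widehat H_n$, $\widehat K_n$. We use the following known results. For (1)--(3) see \cite{G1,G2} and \cite[Section 6]{BDK}. For (4) see \cite[Section 6]{BDK} and \cite{Ka}.

\begin{thm}\label{CG}
\begin{enumerate}
\item A nonzero linearly compact Lie algebra over $\UU$ with dense derived algebra has a simple quotient $\fs$ by a closed ideal. Such an $\fs$ is finite dimensional or isomorphic to one of $\widehat W_n,\widehat S_n,\widehat H_n,\widehat K_n$, and these four are simple.
\item A continuous linear endomorphism of $\fs$ commuting with $\ad\fs$ is a scalar.
\item Let $\fs$ be one of $\widehat W_n,\widehat S_n,\widehat H_n,\widehat K_n$. Every continuous $\UU$-linear derivation of $\fs$ is $\ad A$ with $A\in\widehat W_n$. If $\omega$ is the defining form, then $A\omega\in\UU\omega$ in types $S$ and $H$, and $A\omega\in O\omega$ in type $K$. The subalgebra $\fs_0$ of fields vanishing at the origin is the only maximal open subalgebra of $\fs$.
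\item Let $R=\UU[[t]]=\UU[[t_1,\dots,t_r]]$. Among linearly compact Lie algebras, the universal central extension of $\fs[[t]]$ is $\fs[[t]]$ itself in types $W$, $S$, $K$, and is the Poisson algebra $O[[t]]$ in type $H$. For finite dimensional $\fs$ it is $\fs[[t]]\oplus\Omega_R/dR$, where $\Omega_R=\bigoplus_jR\,dt_j$ and the cocycle is $(af,bg)\mapsto(a|b)\,g\,df$.
\end{enumerate}
\end{thm}

In each of the four infinite series, the values of $\fs$ at the origin fill $\UU^n$, and the linear parts of the elements of $\fs_0$ have no common nonzero null vector. It follows that the centralizer of $\fs$ in $\widehat W_n$ is zero. Indeed, a centralizing field vanishes at the origin by the second property, and then its lowest homogeneous term vanishes by the first.

\section{}\label{s3}

We begin by comparing the notions of simplicity. Let $A$ be a closed subgroup. The Hilbert polynomial of $M(A)$ for the order filtration has leading term $e\,p^{d}/d!$ with $e$ a positive integer. The number $d=d(A)$ is the \emph{differential type} of $A$, and we put $d(0)=-1$. In a short exact sequence, the type of the middle term is the maximum of the other two types, and the coefficients of $p^d$ in that degree add.

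Following \cite{CS}, we call a $\Delta$-Lie algebra $L$ \emph{almost simple} if every proper closed ideal has type less than $d(L)$. Simple algebras are almost simple. The next lemma adapts the strong connectedness arguments of \cite{CS,Fr}.

\begin{lmma}\label{full}
Let $L$ be non-abelian and almost simple, of type $d$ and with centre $Z$. Then every nonzero quotient of $L$ by a closed subgroup has type $d$. Every proper ideal of the abstract Lie ring $L$ lies in $Z$, and $L=[L,L]$. In particular $L/Z$ is simple.
\end{lmma}

\begin{proof}
Call a closed subgroup \emph{full} if all its nonzero quotients have type $d$. Images and finite sums of full groups are full. Along a strictly increasing chain of full subgroups of $L$ the coefficient $e$ of $p^d/d!$ increases strictly, and it is bounded. Hence every subgroup $I$ of $L$, closed or not, contains a largest full subgroup $I^\circ$. If $I$ is an ideal then so is $I^\circ$, because $[X,I^\circ]$ is full for every $X$. So $I^\circ$ is then $0$ or $L$.

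A minimal closed subgroup $A$ with $d(L/A)<d$ is full and nonzero. Thus $L^\circ=L$, which is the first assertion. If an ideal $I$ contains a non-central element $X$, it contains the nonzero full group $[X,L]$, and so $I=L$. In the same way the ideal $[L,L]$ contains a nonzero full group and equals $L$.
\end{proof}

The following proposition shows that nothing is gained by allowing more general underlying groups or brackets. It uses Pillay's theorem that a connected group definable in $\UU$ embeds definably in an algebraic group \cite{P}. For several derivations compare \cite[Remark 5]{M}. That theorem is not used elsewhere in the paper.

\begin{ppsn}\label{definable}
Let $L$ be an infinite non-abelian Lie ring definable in $\UU$, with no definable ideals other than $0$ and $L$. Then $L$ is definably isomorphic to a simple $\Delta$-Lie algebra.
\end{ppsn}

\begin{proof}
The connected component and the centre are definable ideals, so $L$ is connected and centreless. We may assume that $(L,+)$ is Zariski dense in a connected commutative algebraic group $A$. For an integer $p\ge1$ the $p$-torsion of $A$ is finite. So the ideal $pL$ is nonzero, and $L$ is divisible.

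Let $A_j$ be the Zariski closure of the image of $L$ in the $j$-th prolongation of $A$. It is a connected commutative algebraic group. By quantifier elimination, for some $j$ the bracket is given piecewise by differential rational functions of order at most $j$. So for each $Y\in L$ the map $X\mapsto[X,Y]$ agrees generically with a rational map $\phi_Y:A_j\to A$. This map is generically additive, hence a homomorphism of algebraic groups. It induces $[\,\cdot\,,Y]$ on all of $L$, since every element is a sum of two generic ones. By density $\phi_Y$ is additive in $Y$.

As $L$ is divisible, each $\phi_Y$ kills the torsion of $A_j$, and therefore its Zariski closure $B$. The torsion is divisible, so $B$ is connected and divisible. Hence $A_j/B$ is torsion free, and so is a vector group $\UU^N$. The kernel of $L\to A_j/B$ is central, hence zero. We may thus assume that $L$ is a closed subgroup of $\UU^N$.

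Now repeat the argument. All the $A_j$ are vector groups, so every definable homomorphism $L\to\UU$ lies in $M(L)$, and the coordinates of the maps $[\,\cdot\,,Y]$ lie in a fixed finite dimensional subspace of $M(L)$. In a basis $a_i$ of this subspace, each coordinate of the bracket is $\sum a_i(X)b_i(Y)$. The $b_i$ are definable and additive, so they also lie in $M(L)$.
\end{proof}

\subsection{}
From here to the end of Section \ref{s4}, $L$ is a simple $\Delta$-Lie algebra with jet algebra $\LL$. The closure of $[\LL,\LL]$ is a nonzero $\nabla$-stable ideal, so it equals $\LL$. By Theorem \ref{CG}(1) there is a continuous surjection $\pi:\LL\to\fs$ with $\fs$ simple. Put
\[
J=\ker\pi,\qquad E=\{\xi\in\Theta:\nabla_\xi J\subseteq J\},\qquad k=\dim E,\qquad r=m-k .
\]
The space $E$ is involutive. For $\xi\in E$ the operator $\nabla_\xi$ descends to a continuous operator on $\fs$. Let $\fs^E$ be the common kernel of these operators.

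\begin{ppsn}\label{coind}
The map $\pi$ restricts to a bijection $L\to\fs^E$. Moreover, $\fs$ has an open subspace $\mathfrak v$ which contains no nonzero $E$-stable subspace.
\end{ppsn}

\begin{proof}
Choose coordinates such that $\delta_1,\dots,\delta_k$ span $E$. For $\alpha\in\mathbb N^r$ put $\nabla^\alpha=\nabla_{k+1}^{\alpha_1}\cdots\nabla_m^{\alpha_r}$, and define
\[
T:\LL\to\fs[[t_1,\dots,t_r]],\qquad T(f)=\sum_\alpha\pi(\nabla^\alpha f)\,\frac{t^\alpha}{\alpha!}.
\]
By the Leibniz rule $T$ is a homomorphism of Lie rings. We have
\begin{equation}\label{inter}
T\nabla_i=\nabla_iT\quad(i\le k),\qquad T\nabla_{k+j}=\frac{\partial}{\partial t_j}\,T\quad(j\le r).
\end{equation}
We claim that $T$ is bijective.

Let $J_p$ consist of the $f$ with $\pi(\nabla^\alpha f)=0$ for all $|\alpha|<p$. It is a closed $\UU$-subspace and an ideal. The kernel $\bigcap_pJ_p$ of $T$ is a proper closed ideal, and it is $\nabla$-stable by \eqref{inter}. So it is zero.

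The component of degree $p$ of $T$ is continuous and $\UU$-linear on $J_p$, with kernel $J_{p+1}$. Its image $G_p\subseteq\fs\otimes\UU[t]_p$ is closed by linear compactness. We have $G_0=\fs$ and $[G_p,G_q]\subseteq G_{p+q}$. The continuous dual $\fs^*$ is an irreducible $\fs$-module, and its endomorphisms are scalars by Theorem \ref{CG}(2). So if $G_1$ were a proper submodule of $\fs\otimes\UU[t]_1$, its annihilator would contain $\fs^*\otimes c$ for some nonzero $c\in\UU^r$. This would mean that $\sum_jc_j\pi(\nabla_{k+j}f)=0$ for all $f\in J$, that is, $\sum_jc_j\delta_{k+j}\in E$. This is impossible, so $G_1=\fs\otimes\UU[t]_1$.

Since $[\fs,\fs]$ is dense in $\fs$, induction gives $G_p=\fs\otimes\UU[t]_p$ for all $p$. Hence for any $a\in\fs[[t]]$ the solutions of $T(f)\equiv a \bmod (t)^p$ form a non-empty coset of $J_p$. These cosets are nested, and by linear compactness they have a common point. This proves the claim. The first assertion now follows from \eqref{inter}.

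Regard $\fs^*$ as a subspace of $M=M(L)$. The annihilator of $D\fs^*$ is a $\nabla$-stable subspace of $J$, so it lies in $\ker T=0$. Thus $D\fs^*=M$, and $M=DN_0$ for some finite dimensional $N_0\subseteq\fs^*$. Let $\mathfrak v\subseteq\fs$ be the annihilator of $N_0$, and let $\mathfrak a\subseteq\mathfrak v$ be $E$-stable. Then $T^{-1}(\mathfrak a[[t]])$ is stable under all $\nabla_i$ and annihilates $N_0$. By \eqref{nabla} it annihilates $DN_0=M$. Since $T$ is onto, $\mathfrak a=0$.
\end{proof}

\section{}\label{s4}

\subsection{}
In this section we compute $\fs^E$. The finite dimensional case is immediate.

\begin{ppsn}\label{fd}
If $\dim\fs<\infty$, then $L$ is isomorphic to a Chevalley algebra.
\end{ppsn}

\begin{proof}
Let $F$ be the field of constants of $E$. By Lemma \ref{coord}(b), $\fs=\fs^E\otimes_F\UU$. So $\fs^E$ is a simple Lie algebra over the algebraically closed field $F$, and a Chevalley basis identifies it with some $\fg(F)$. The coordinates of the bijection $\pi:L\to\fg(F)$ lie in $\fs^*\subseteq M(L)$, so it is an isomorphism.
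\end{proof}

\subsection{}
Now let $\fs\subseteq\widehat W_n$ belong to one of the four infinite series. Let $\xi\in E$ act on $O$ coefficientwise. This action normalizes $\fs$ and kills the defining form $\omega$, whose coefficients are rational. So $\nabla_\xi-\ad\xi$ is a continuous $\UU$-linear derivation of $\fs$, and it equals $\ad A(\xi)$ with $A(\xi)$ as in Theorem \ref{CG}(3). Put $\hat\xi=\xi+A(\xi)$.

As the centralizer of $\fs$ in $\widehat W_n$ is zero, $\hat\xi$ is the only derivation of $O$ which extends $\xi$ and induces $\nabla_\xi$ on $\fs$. By uniqueness, $\xi\mapsto\hat\xi$ is $\UU$-linear and preserves brackets. Hence
\[
E_0=\{\xi\in E:\hat\xi(\fm)\subseteq\fm\}
\]
is involutive. It is the kernel of the linear map $\xi\mapsto A(\xi)(0)\in\UU^n$, so $q=\dim E/E_0$ is at most $n$. By Lemma \ref{coord}(a) we choose coordinates in which $\delta_1,\dots,\delta_k$ span $E$ and $\delta_{q+1},\dots,\delta_k$ span $E_0$.

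\begin{ppsn}\label{normal}
We have $q=n$. There are formal coordinates $y_1,\dots,y_n\in\fm$ in which
\begin{equation}\label{nf}
\hat\delta_i=\delta_i-\frac{\partial}{\partial y_i}\quad(i\le n),\qquad \hat\delta_i=\delta_i\quad(n<i\le k).
\end{equation}
Here $\delta_i$ acts on the coefficients of power series in the new coordinates.
\end{ppsn}

\begin{proof}
Define a ring homomorphism
\[
\tau:O\to\UU[[s_1,\dots,s_q]],\qquad
\tau(f)=\sum_{\beta\in\mathbb N^q}\big(\hat\delta_1^{\beta_1}\cdots\hat\delta_q^{\beta_q}f\big)(0)\,\frac{s^\beta}{\beta!}.
\]
For $q<i\le k$ we have $(\hat\delta_ig)(0)=\delta_i(g(0))$, because $\hat\delta_i$ preserves $\fm$. Since the $\hat\delta_i$ commute, we get
\begin{equation}\label{tau}
\tau\hat\delta_i=\frac{\partial}{\partial s_i}\,\tau\quad(i\le q),\qquad \tau\hat\delta_i=\delta_i\tau\quad(q<i\le k).
\end{equation}
So $I=\ker\tau\subseteq\fm$ is stable under all $\hat\xi$. The map $\tau$ is a local homomorphism of complete local rings and is the identity on residue fields. It is onto on cotangent spaces, because the vectors $A(\delta_i)(0)$, $i\le q$, are independent. Hence $\tau$ is onto.

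Suppose that $I\ne0$. For large $p$ the space $\mathfrak a=\fs\cap I^p\widehat W_n$ lies in the open subspace $\mathfrak v$ of Proposition \ref{coind}, and it is $E$-stable. Take $0\ne f\in I^{p+1}$. Then $f$ is not constant, and its partial derivatives $f_i=\partial f/\partial y_i$ lie in $I^p$. According to the type of $\fs$, the space $\mathfrak a$ contains $f\,\partial/\partial y_1$, or all the fields $f_i\,\partial/\partial y_j-f_j\,\partial/\partial y_i$, or the Hamiltonian field of $f$, or the contact field of $f$. So $\mathfrak a\ne0$, contrary to Proposition \ref{coind}.

Thus $\tau$ is an isomorphism, and comparison of Krull dimensions gives $q=n$. Take $y_i=-\tau^{-1}(s_i)$ as new coordinates. By \eqref{tau}, the two sides of \eqref{nf} agree on each $y_j$. They also agree on $\UU$, and so by continuity they agree on $O$.
\end{proof}

\begin{ppsn}\label{inf}
If $\dim\fs=\infty$, then $L$ is isomorphic to a standard algebra of Cartan type.
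\end{ppsn}

\begin{proof}
Let $F$ be the field of constants of $E_0$. By \eqref{nf}, the elements of $O$ killed by all $\hat\delta_i$ are exactly the Taylor series
\[
\tilde u=\sum_{\beta\in\mathbb N^n}\delta_1^{\beta_1}\cdots\delta_n^{\beta_n}(u)\,\frac{y^\beta}{\beta!},\qquad u\in F.
\]
The map $u\mapsto\tilde u$ is an injective ring homomorphism, and it carries $\delta_i$ to $\partial/\partial y_i$ for $i\le n$. The $\hat\delta_i$ act on formal vector fields and forms, and they kill every $\partial/\partial y_j$ and $dy_j$. So the fields and forms which they kill are exactly the Taylor series $\tilde X$ and $\tilde\eta$ of elements $X\in W_n(F)$ and of forms $\eta$ over $F$. This correspondence respects brackets, exterior products, $d$ and Lie derivatives. In type $W$ we obtain $\fs^E\cong W_n(F)$.

In types $S$ and $H$, the line $\UU\omega$ is stable under the $\hat\delta_i$ by Theorem \ref{CG}(3). By Lemma \ref{coord}(b) we may rescale $\omega$ so that it is killed by all of them. In type $K$ we have $\hat\delta_i\omega=g_i\omega$ with $g_i\in O$. Some coefficient of $\omega$ in the new coordinates is a unit, and we divide $\omega$ by it. That coefficient is now $1$, which forces $g_i=0$.

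In each case $\omega=\tilde\eta$ for a volume, symplectic or contact form $\eta$ over $F$. So $\fs^E$ consists of the $\tilde X$ with $X\eta=0$ in types $S$ and $H$, and with $X\eta\wedge\eta=0$ in type $K$. By Lemma \ref{coord}(c) these $X$ form a standard algebra. By Proposition \ref{coind}, the map
\[
Y\longmapsto\sum_{i\le n}\big(\pi(Y)y_i\big)(0)\,\delta_i
\]
is a bijective Lie homomorphism from $L$ onto this algebra. Its coordinates lie in $\fs^*\subseteq M(L)$, so it is an isomorphism.
\end{proof}

\section{Description of the simple and almost simple algebras}\label{s5}

Let $L$ be a standard algebra, and put $r=m-k$. Let $E$ be the span of $\delta_1,\dots,\delta_k$ and $E_0$ the span of $\delta_{n+1},\dots,\delta_k$. If $L=\fg(F)$, put $\fs=\fg(\UU)$. Otherwise let $\fs$ be $\widehat W_n$ or its subalgebra defined by the Taylor series $\tilde\omega$ of the standard form. This series is the standard form in the $y_i$ up to a linear change of variables. On $\fs[[t]]=\fs[[t_1,\dots,t_r]]$ consider the operators
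\begin{equation}\label{model}
\nabla_i=\delta_i-\frac{\partial}{\partial y_i}\ \ (i\le n),\quad
\nabla_i=\delta_i\ \ (n<i\le k),\quad
\nabla_{k+j}=\delta_{k+j}-\frac{\partial}{\partial t_j},
\end{equation}
acting on components. They preserve $\fs[[t]]$ because they kill $\tilde\omega$.

\begin{lmma}\label{jets}
The jet algebra of $L$ is $\fs[[t]]$ with the operators \eqref{model}. Every proper closed ideal of it lies in $J=(t)\fs[[t]]$, and $E=\{\xi:\nabla_\xi J\subseteq J\}$. The algebra $L$ is simple.
\end{lmma}

\begin{proof}
Formula \eqref{nabla} makes the continuous dual of $\fs[[t]]$ a $D$-module. It is generated by the components of the constant term, since applying the $\delta_i$ to these produces all Taylor coefficients. The elements killed by \eqref{model} are the Taylor series in $y$ and $t$ of the elements of $L$. By Lemma \ref{dual} this $D$-module is $M(L)$. The two brackets on $\fs[[t]]$ agree on $L$, and hence everywhere.

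Let $\mathcal I$ be a closed ideal not contained in $J$. It maps onto $\fs$. Bracketing with $t^\alpha\fs$ shows that $\mathcal I\cap(t)^p\fs[[t]]$ has dense image in $\fs\otimes\UU[t]_p$, and this image is closed. So $\mathcal I$ is dense, and $\mathcal I=\fs[[t]]$.

The description of $E$ is clear from \eqref{model}. A suitable $\nabla_{k+j}$ lowers the $t$-adic order of any nonzero element of $J$. So $J$ contains no nonzero $\nabla$-stable subspace, and $L$ is simple.
\end{proof}

\begin{ppsn}\label{iso}
Let $\phi:L\to L'$ be an isomorphism of standard algebras, possibly attached to different coordinate systems, with fields $F$ and $F'$. Then $F=F'$. If $L$ is a Chevalley algebra, so is $L'$, and $\phi$ is $F$-linear. If $L$ is of Cartan type, then $L=L'$ as sets of derivations of $F$, and $\phi$ is the identity.
\end{ppsn}

\begin{proof}
The map $\phi$ extends to an isomorphism of jet algebras commuting with $\nabla$. By Lemma \ref{jets} it carries $J$ to $J'$. So $E=E'$, and $\phi$ induces a continuous $\UU$-linear isomorphism $\fs\to\fs'$ commuting with $E$. If $\fs$ is finite dimensional, then $F$ and $F'$ are both the field of constants of $E$, and we are done.

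Otherwise $\phi(\fs_0)=\fs_0'$ by Theorem \ref{CG}(3). Let $X=\sum_{i\le n}u_i\delta_i\in L$, $\xi=\sum_{i\le k}c_i\delta_i\in E$ and $Y\in\fs_0$. By \eqref{model},
\[
\big(\nabla_\xi Y+[\tilde X,Y]\big)(0)=\sum_{i\le n}(u_i-c_i)\frac{\partial Y}{\partial y_i}(0).
\]
The linear parts of the elements of $\fs_0$ have no common nonzero null vector. So $\nabla_\xi+\ad\tilde X$ preserves $\fs_0$ if and only if $\xi-X\in E_0$. The same holds for $L'$. Taking $X=0$ gives $E_0=E_0'$, and so $F=F'$. Taking $\xi=X$ gives $X-\phi(X)\in E_0$, so $X$ and $\phi(X)$ agree on $F$.
\end{proof}

\begin{thm}\label{main}
For a $\Delta$-Lie algebra $L$ the following are equivalent.
\begin{enumerate}
\item $L$ is simple.
\item $L$ is simple as an abstract Lie ring.
\item $L$ is isomorphic to one of $\fg(F)$, $W_n(F)$, $S_n(F)$, $H_n(F)$, $K_n(F)$, for some coordinate system and some $0\le n\le k\le m$.
\end{enumerate}
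Every infinite simple Lie ring definable in $\UU$ is definably isomorphic to one of these algebras.
\end{thm}

\begin{proof}
Lemma \ref{full} shows that (1) implies (2), and the converse is clear. Propositions \ref{fd} and \ref{inf} show that (1) implies (3), and Lemma \ref{jets} gives the converse. The last assertion follows from Proposition \ref{definable}.
\end{proof}

For $n=2l\geq2$ let $P_n(F)$ be the group $F$ with the Poisson bracket
\[
\{u,v\}=\sum_{i=1}^l\big(\delta_iu\,\delta_{l+i}v-\delta_{l+i}u\,\delta_iv\big).
\]
Its jet algebra is the perfect Lie algebra $O[[t]]$, with the operators \eqref{model}. Its centre is the field $C$ of constants of $E$, and $P_n(F)/C\cong H_n(F)$.

\begin{thm}\label{almost}
A non-abelian $\Delta$-Lie algebra is almost simple if and only if it is simple or is isomorphic to $P_n(F)/C'$ for a proper closed subgroup $C'$ of $C$.
\end{thm}

\begin{proof}
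Let $I$ be a closed ideal of $P_n(F)$ not contained in $C$. Then $I+C=P_n(F)$, so $I$ contains all brackets. As the jet algebra is perfect, $I=P_n(F)$. Since $d(C)=r<n+r=d(F)$, each $P_n(F)/C'$ is almost simple.

Conversely, let $L$ be non-abelian and almost simple, with centre $Z$. By Lemma \ref{full} and Theorem \ref{main}, $L$ is perfect and we may take $L/Z$ to be standard. So the jet algebra $\LL$ is a central extension of $\fs[[t]]$ by $\overline{\UU Z}$, and its derived algebra is dense. Let $\widetilde\LL$ be the universal central extension given in Theorem \ref{CG}(4). The operators \eqref{model} act on it by derivations. The canonical map $\psi:\widetilde\LL\to\LL$ is onto, because its image is closed and contains all brackets.

The map $\nabla_i\psi-\psi\nabla_i$ is continuous and has central values. By the Leibniz rule it vanishes on brackets, so it is zero. Thus $\psi$ commutes with $\nabla$, and we can apply Lemma \ref{dual}.

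In types $W$, $S$ and $K$ we get $Z=0$. In type $H$ we get a surjection $P_n(F)\to L$ whose kernel lies in $C$. If $L/Z=\fg(F)$, then $\psi$ gives a surjection $\Omega_R\to\overline{\UU Z}$ commuting with $\nabla$, and hence a surjection $F^r\to Z$. The group $F$ is a quotient of $L$, so it is full in the sense of the proof of Lemma \ref{full}. Hence $Z$ is full. Since $d(Z)<d(L)$, we conclude that $Z=0$.
\end{proof}

\begin{rmk}
A homomorphism of $\Delta$-Lie algebras $L\to\mathfrak{gl}_N(\UU)$ extends continuously to the jet algebra, with kernel of finite codimension. By Lemma \ref{jets} it is zero when $L$ is of Cartan type. So the linear simple algebras are exactly the Chevalley algebras, in agreement with \cite{C3}. For $m=1$ the only other simple algebra is Ritt's algebra $\UU\partial_1$.
\end{rmk}

\begin{rmk}
Let $L$ be isomorphic to an algebra of Cartan type and be defined over a differential subfield $K$ over which $\UU$ is saturated. Conjugating the isomorphism by an automorphism of $\UU$ over $K$ gives another isomorphism of $L$ with a standard algebra. By Proposition \ref{iso}, the field $F$ and the action of $L$ on $F$ are invariant under all such automorphisms. They are therefore defined over $K$. For example, if $m=2$ and $a\in\UU$ is not a constant, then the simple algebra $\UU(\partial_1+a\partial_2)$ is not isomorphic to any algebra with constant coefficients in $\partial_1,\partial_2$.
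\end{rmk}

\end{document}
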